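\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmnonumber}{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\ptr}{\pi_1^{\mathrm{tr}}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ME}{\simeq_{ME}}
\DeclareMathOperator{\Int}{int}

\title{Realizing Hausdorff Morita classes of singular foliations on open manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

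\begin{document}
\maketitle

\begin{abstract}
We ask which manifolds carry a singular foliation with prescribed transverse geometry, that is, in a prescribed Hausdorff Morita class. If the leaves have codimension at most $q$, we prove an h-principle for this problem on open manifolds of dimension at least $q+2$, under a condition on the fundamental group at infinity. The bound is sharp, and the condition cannot be dropped. It follows that a class occurs on $\RR^{q+2}$ exactly when its transverse fundamental group is trivial, and that every connected class occurs on the single manifold $(\RR^2\setminus\ZZ)\times\RR^q$. We also obtain a version of Phillips' theorem for surjective submersions with connected fibres.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The \emph{transverse geometry} of a foliation is what remains when one disregards the shape of the leaves and records only how they fit together. For regular foliations this idea was made precise by Haefliger \cite{Hae84} and Molino \cite{Mol}. For singular foliations in the sense of \cite{AS} it was made precise by Garmendia and Zambon \cite{GZ}. They call two singular foliations \emph{Hausdorff Morita equivalent} if they have a common pullback under surjective submersions with connected fibres. They show that such foliations have the same leaf space, transverse germs and isotropy groups, and that their holonomy groupoids are Morita equivalent.

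These results describe what a Morita class remembers. We study the existence problem: \emph{which manifolds carry a singular foliation in a given class?} An early result of this type is due to Haefliger and Reeb \cite{HR}: the leaf space of a foliation of the plane is a simply connected, possibly non-Hausdorff, $1$-manifold.

On open manifolds, the theorems of Phillips \cite{Ph67,Ph70}, Gromov \cite{Gr} and Haefliger \cite{Hae70} construct foliations from homotopy data, as pullbacks under transverse maps. They do not control the Morita class, because a transverse map may miss leaves, break a leaf into many pieces, and lose holonomy. Hector and Peralta-Salas \cite{HP} use these theorems to prescribe one fibre of a submersion. To prescribe the Morita class one has to control all leaves at once. Gluing constructions such as the one in \cite[\S 7]{LM} do prescribe the transverse structure of a regular foliation, but not the manifold. On closed manifolds the problem is delicate even for regular foliations \cite{Mei}.\\

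\textbf{Statement of results.} Let $(N,\cF)$ be a connected foliated manifold, and let $q\ge1$ be the largest codimension of a leaf. No assumption is made on the singularities of $\cF$. We say that a map $f\colon M\to N$ from an open manifold is \emph{$\pi_1$-surjective at infinity} if every compact subset of $M$ lies in a compact set $K$ such that $M\setminus K$ is connected and $f_*\pi_1(M\setminus K)=\pi_1(N)$. Our main result is an h-principle.

\begin{thmnonumber}[Thm.~\ref{thm:main}]
Let $M$ be an open manifold with $\dim M\ge q+2$. Let $f\colon M\to N$ be $\pi_1$-surjective at infinity, and covered by a bundle map $TM\to TN$ transverse to the leaves. Then $f$ is homotopic to a map $g$ transverse to $\cF$ such that:
\begin{itemize}
\item[a)] for every leaf $L$, the preimage $g^{-1}(L)$ is non-empty and connected, and $\pi_1(g^{-1}(L))\to\pi_1(L)$ is surjective,
\item[b)] $(M,g^{-1}\cF)$ is Hausdorff Morita equivalent to $(N,\cF)$.
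\end{itemize}
\end{thmnonumber}

For the zero foliation this strengthens Phillips' submersion theorem: the submersion can be chosen surjective with connected fibres (Corollary \ref{cor:subm}). That special case is a smooth counterpart of Walsh's theorem \cite{Wa}, which deforms $\pi_1$-surjective maps of compact manifolds to continuous open maps with connected fibres.

To apply the theorem to a whole Morita class, we define a Morita invariant quotient $\ptr(\cF)$ of $\pi_1(N)$, the \emph{transverse fundamental group}. For many manifolds it is the only obstruction.

\begin{thmnonumber}[Thm.~\ref{thm:real} and Cor.~\ref{cor:euclid}]
Let $M$ be an open manifold with $\dim M\ge q+2$, homotopy equivalent to a complex of dimension at most two, whose identity map is $\pi_1$-surjective at infinity. Then $M$ carries a singular foliation Hausdorff Morita equivalent to $\cF$ if and only if $\ptr(\cF)$ is a quotient of $\pi_1(M)$. In particular:
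\begin{itemize}
\item[a)] the class of $\cF$ occurs on $\RR^{q+2}$ if and only if $\ptr(\cF)$ is trivial,
\item[b)] the class of $\cF$ always occurs on $(\RR^2\setminus\ZZ)\times\RR^q$.
\end{itemize}
\end{thmnonumber}

So every transverse phenomenon found on a simply connected manifold is already found on Euclidean space, in a dimension that depends only on $q$. To our knowledge these results are new for regular foliations too. The bound $q+2$ is sharp for every $q$, and the hypothesis at infinity cannot be dropped (\S\ref{sec:sharp}).

The proof builds $g$ on larger and larger compact sets. At each stage we arrange that all leaves escape from the part already built. Outside it we attach bands, which join leaves that ought to coincide and supply their missing loops. We then extend the map by Gromov's theorem. The extension creates new defects, which are repaired at later stages.\\

\textbf{Further questions.} We leave two problems open.
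\begin{itemize}
\item If $f$ is $r$-connected, also at infinity, can all the maps $g^{-1}(L)\to L$ be made $r$-connected when $\dim M\ge q+2r$? We treat $r=1$. The case $r=2$ is the one relevant to Morita equivalence of Lie algebroids.
\item What replaces the hypothesis at infinity when $M$ has several ends?
\end{itemize}

\textbf{Conventions and notations.} Manifolds are Hausdorff and second countable. An \emph{open} manifold is connected, non-compact and without boundary. Discs are compact, and a \emph{domain} is a compact submanifold with boundary of codimension zero. Leaves carry their manifold topology. We write $\ME$ for Hausdorff Morita equivalence.

\section{Background on singular foliations and transverse maps}

This section collects the tools we need: pullbacks, motion along the leaves, and Gromov's theorem.

\subsection{Transverse maps and their pullbacks}

A \textbf{singular foliation} on $N$ is an involutive, locally finitely generated $C^\infty(N)$-module $\cF$ of compactly supported vector fields. The pair $(N,\cF)$ is a \textbf{foliated manifold}. We write $T_y\cF$ for the tangent space at $y$ of the leaf through $y$. A smooth map $g\colon M\to N$ is \textbf{transverse} if $dg(T_pM)+T_{g(p)}\cF=T_{g(p)}N$ for all $p$. We use the following facts from \cite[\S1]{AS}.

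\begin{itemize}
\item If $g$ is transverse, the compactly supported vector fields $Y$ with $dg(Y)=\sum u_i\,X_i\circ g$, where $X_i\in\cF$, form a singular foliation $g^{-1}\cF$. Its leaves are the components of the manifolds $g^{-1}(L)$, for $L$ a leaf of $\cF$. A map $\phi$ is transverse to $g^{-1}\cF$ if and only if $g\phi$ is transverse to $\cF$, and then $\phi^{-1}g^{-1}\cF=(g\phi)^{-1}\cF$.
\item The time-one flow $\exp X$ of $X\in\cF$ preserves $\cF$, and the leaves are the orbits of the group generated by these flows. Hence the union of the leaves meeting a transverse submanifold without boundary is open.
\item Near any point, $\cF$ is the product of the full foliation on the leaf and the induced foliation on a \textbf{slice}, that is, a small transverse disc whose dimension is the codimension of the leaf through its centre.
\end{itemize}

\begin{defi}[\cite{GZ}]
We write $(M,\cG)\ME(N,\cF)$ if there are surjective submersions with connected fibres $a\colon P\to M$ and $b\colon P\to N$ such that $a^{-1}\cG=b^{-1}\cF$.
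\end{defi}

A \textbf{family} in $\cF$, parametrized by a manifold $S$, is a map $z\mapsto V_z\in\cF$ which locally on $S$ is a finite sum $\sum u_i(z)X_i$, with $u_i$ smooth and $X_i\in\cF$.

\begin{lem}\label{lem:slide}
Let $\phi\colon S\to N$ be transverse and let $V$ be a family in $\cF$. Then $\phi'(z):=\exp(V_z)(\phi(z))$ is transverse, and $\phi'^{-1}\cF=\phi^{-1}\cF$.
\end{lem}
\begin{proof}
The statement is local on $S$, so we may assume that $V$ has compact support in $S$. Then $(z,y)\mapsto(0,V_z(y))$ belongs to the foliation $\pr_N^{-1}\cF$ on $S\times N$. Its time-one flow preserves that foliation and carries the map $(\mathrm{id},\phi)$ to $(\mathrm{id},\phi')$.
\end{proof}

A \textbf{slide} is a finite concatenation of homotopies of the form $\phi_t(z)=\exp(tV_z)(\phi(z))$, reparametrized in time so as to be smooth. During a slide every point stays in its leaf, and a transverse map stays transverse.

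\subsection{Words in flows}

Fix a sequence $X_1,X_2,\dots$ in $\cF$ which spans $T_y\cF$ for all $y$, and in which each term occurs infinitely often. Let $E:=\bigcup_m\RR^m$, where $\RR^m\subset\RR^{m+1}$ by adding a zero. For $e\in\RR^m$ put
\[\Psi_e:=\exp(e_mX_m)\circ\dots\circ\exp(e_1X_1).\]
The next lemma is the familiar device of composing sprays, as in \cite{GrOka}.

\begin{lem}\label{lem:lift}
Let $L$ be the leaf through $x$, and let $A$ be a compact space. Let $\Gamma\colon A\times[0,1]\to L$ and $e\colon A\to\RR^m$ be continuous, with $\Gamma(a,0)=\Psi_{e(a)}(x)$. Then, for some $m'\ge m$, there is a homotopy $\tilde e\colon A\times[0,1]\to\RR^{m'}$ of $e$ with $\Gamma=\Psi_{\tilde e}(x)$. It is stationary at every $a$ at which $\Gamma$ is stationary.
\end{lem}
\begin{proof}
Choose terms $Y_1,\dots,Y_l$ of the sequence spanning $TL$ near the image of $\Gamma$. Put $\sigma(y,w)=\exp(w_lY_l)\cdots\exp(w_1Y_1)(y)$. Restrict $w$ to the orthogonal complement of $\ker\partial_w\sigma(y,0)$. The inverse function theorem then gives a smooth map $w(y,y')$, defined near the diagonal, with $w(y,y)=0$ and $\sigma(y,w(y,y'))=y'$.

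Take a fine subdivision $(s_j)$ of $[0,1]$. On $[s_j,s_{j+1}]$ keep the coordinates used so far fixed, and place $w(\Gamma(a,s_j),\Gamma(a,s))$ in $l$ later coordinates at which $Y_1,\dots,Y_l$ occur in this order.
\end{proof}

In particular every path in $L$ starting at $x$ is homotopic in $L$, relative to its ends, to a path $t\mapsto\Psi_{te}(x)$.

\subsection{Formal transverse maps}

Let $\cR\subset J^1(M,N)$ be the set of linear maps $F\colon T_pM\to T_yN$ with $F(T_pM)+T_y\cF=T_yN$. It is open, and invariant under local diffeomorphisms of $M$. In particular $\cR\to M$ is a fibre bundle. A \textbf{formal transverse map} is a continuous section of this bundle. It covers a continuous map $M\to N$. A transverse map $g$ gives the section $j^1g$.

Gromov's theorem on open invariant relations, in its relative form, yields the following.

\begin{thm}[{\cite{Gr}, \cite[\S7.2]{EM}}]\label{thm:gromov}
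Let $M$ be open, and let $B\subset M$ be compact with $M\setminus B$ connected. A formal transverse map which is the $1$-jet of a map near $B$ is homotopic, relative to a neighbourhood of $B$, to the $1$-jet of a transverse map $M\to N$.
\end{thm}

The theorem is often stated for a domain $B$. The version above follows because $B$ has arbitrarily small neighbourhoods which are domains with connected complement. To find one, take any small domain around $B$, join the components of its complement by arcs in $M\setminus B$, and remove thin neighbourhoods of the arcs.

\section{Leafwise 1-connected maps}

We single out a class of transverse maps (\S\ref{sec:links}) and show that pulling back by them preserves the Morita class (\S\ref{sec:crit}).

\subsection{Definition}\label{sec:links}

\begin{defi}
A transverse map $g\colon M\to(N,\cF)$ is \textbf{leafwise 1-connected} if, for every leaf $L$, the manifold $g^{-1}(L)$ is non-empty and connected and $\pi_1(g^{-1}(L))\to\pi_1(L)$ is surjective.
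\end{defi}

\begin{defi}
A \textbf{link} for $g$ is a triple $(p,e,p')\in M\times E\times M$ with $g(p')=\Psi_e(g(p))$. Let $L$ be the leaf through $g(p)$. The link is \textbf{realized} in $B\subset M$ if there is a path $c$ from $p$ to $p'$ in $g^{-1}(L)\cap B$ such that $g\circ c$ is homotopic in $L$, relative to its ends, to $t\mapsto\Psi_{te}(g(p))$.
\end{defi}

By Lemma \ref{lem:lift}, a transverse map is leafwise 1-connected if and only if its image meets every leaf and every link is realized in $M$.

\subsection{A criterion for Hausdorff Morita equivalence}\label{sec:crit}

\begin{prop}\label{prop:crit}
If $g\colon M\to(N,\cF)$ is leafwise 1-connected, then $(M,g^{-1}\cF)\ME(N,\cF)$.
\end{prop}

When $\cF$ comes from a Hausdorff Lie groupoid, the equivalence can be obtained from a bitorsor, as in \cite[\S2.5]{GZ}. In general no smooth bitorsor is available, and we build $P$ by hand.

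\begin{proof}
\emph{Step 1: we may assume that $g$ is a submersion.} Near each point of $M$, some $\dim N$ elements of $\cF$ span $TN$ together with the image of $dg$. Refine these neighbourhoods to a locally finite cover made of $\dim M+1$ families of disjoint open sets. A partition of unity then gives finitely many families $V^1,\dots,V^l$ in $\cF$, parametrized by $M$, such that the vectors $V^a_p(g(p))$ and the image of $d_pg$ span $T_{g(p)}N$ for all $p$. The map
\[g_1(p,w):=\exp\Big(\sum_a w_aV^a_p\Big)(g(p))\]
is a submersion on a set $M_1=\{|w|<\epsilon(p)\}\subset M\times\RR^l$, with $\epsilon$ smooth and positive. By Lemma \ref{lem:slide}, $g_1^{-1}\cF$ is the pullback of $g^{-1}\cF$ under $M_1\to M$. Moreover $g_1^{-1}(L)$ is a bundle of balls over $g^{-1}(L)$, and $g_1$ restricts to $g$ on the zero section. So $g_1$ is leafwise 1-connected, and we replace $g$ by $g_1$.

\emph{Step 2: a $3$-manifold $\Sigma$ with a map $\xi\colon\Sigma\to E$.} For each pair $\alpha,\beta$ of rational points of $E$ take a plane $S_{\alpha,\beta}$. For $\beta\ne0$ and $r\in\QQ$, join $S_{\alpha,\beta}$ to $S_{\alpha+r\beta,0}$ by a connected sum tube. In each plane choose the removed discs disjoint and locally finite, so that what is left of the plane is connected. The result is a connected surface $S$. Put $\Sigma:=S\times\RR$ and
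\[
\xi(s,t):=\begin{cases}
\alpha+t\beta & \text{on } S_{\alpha,\beta},\\
\alpha+\big(r+\lambda(s)(t-r)\big)\beta & \text{on the tube from $S_{\alpha,\beta}$ to $S_{\alpha+r\beta,0}$.}
\end{cases}
\]
Here $\lambda$ is a smooth monotone function of the height on the tube, equal to $1$ near the first end and to $0$ near the second. Locally, $\xi$ is a smooth map into some $\RR^m$.

\emph{Step 3: the equivalence.} Put $P:=M\times\Sigma$, $a(p,v):=p$ and $b(p,v):=\Psi_{\xi(v)}^{-1}(g(p))$. Both maps are submersions, $a$ is surjective with connected fibres, and $b^{-1}\cF=a^{-1}g^{-1}\cF$ by Lemma \ref{lem:slide}. It remains to show that $b^{-1}(x)$ is non-empty and connected for each $x\in N$. Let $L$ be the leaf through $x$, and put
\[Z_m:=\{(p,e)\in M\times\RR^m: g(p)=\Psi_e(x)\},\qquad Z:=\textstyle\bigcup_mZ_m.\]
Then $b^{-1}(x)=\{(p,v):(p,\xi(v))\in Z\}$. As $g$ is a submersion, $Z_m$ is a manifold and $Z_m\to\RR^m$ is a submersion. As $g$ meets $L$, some $Z_m$ is non-empty, so it contains a point with $e$ rational. Hence $b^{-1}(x)\neq\emptyset$.

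Any two points $(p_0,e_0),(p_1,e_1)$ of $Z$ are joined by a path in some $Z_m$. Indeed, let $e(t)$ be the segment from $e_0$ to $e_1$. By hypothesis, the path $\Psi_{e(t)}(x)$ is homotopic in $L$, relative to its ends, to $g\circ c$ for a path $c$ from $p_0$ to $p_1$. Lift this homotopy by Lemma \ref{lem:lift}. Then $(c(t),\tilde e(t,1))$ is the required path.

Call a point of $b^{-1}(x)$ \emph{special} if it lies over a plane $S_{e,0}$. Every point is joined in $b^{-1}(x)$ to a special one. From a tube one reaches a plane inside a level set of $\xi$, keeping $p$ fixed. On $S_{\alpha,\beta}$ with $\beta\ne0$ one moves $t$ to a nearby rational number $r$, adjusting $p$ by means of the submersion $Z_m\to\RR^m$. One then crosses the corresponding tube at $t=r$, where $\xi$ is constant.

Finally take two special points, and join their images by a path in $Z_m$. Using product charts for $Z_m\to\RR^m$, we can arrange that the projection of this path to $\RR^m$ is a polygon with rational vertices, with pauses at the vertices. Such a path lifts to $b^{-1}(x)$. During a pause at $e$ use $S_{e,0}\times\RR$. Along the edge from $e$ to $e'$ use $S_{e,e'-e}\times[0,1]$. Pass between these through the tubes with $r=0$ and $r=1$.
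\end{proof}

\section{The h-principle}

In this section $(N,\cF)$ is connected, $q\geq 1$ is the largest codimension of its leaves, and $M$ is an open manifold of dimension $n\ge q+2$. Thus $n\geq3$, and for any transverse $g\colon M\to N$ the leaves of $g^{-1}\cF$ have dimension at least two. We show how to make the leaves escape from a compact set (\S\ref{sec:escape}), use this to realize links (\S\ref{sec:bands}), and then prove the main result (\S\ref{sec:main}).

\subsection{Compact sets containing no leaf}\label{sec:escape}

\begin{lem}\label{lem:discs}
Let $(W,\cG)$ be a foliated manifold with no zero-dimensional leaf, let $C\subset W$ be compact, and fix an open cover of $W$. There are finitely many disjoint discs of codimension one whose interiors together meet every leaf that meets $C$. Each disc can be chosen inside a member of the cover and transverse to some vector field in $\cG$.
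\end{lem}
\begin{proof}
Write $C=C_1\cup\dots\cup C_s$, where $C_i$ is compact and lies in a flow box $U_i\cong\RR^{d-1}\times(-1,1)$ of a vector field in $\cG$. Suppose that discs have been chosen for $C_1,\dots,C_{i-1}$, and let $\Lambda$ be their union. It is closed, and has empty interior in every leaf.

So each $x\in C_i$ lies on the same leaf as some $x'\in U_i\setminus\Lambda$. Take a small disc around $x'$, disjoint from $\Lambda$, in the level $\RR^{d-1}\times\{t\}$ through $x'$. The leaves meeting its interior fill a neighbourhood of $x$. By compactness, finitely many such discs suffice for $C_i$. Move them slightly by the flow, so that they lie in distinct levels. This makes them disjoint and does not change the leaves they meet.
\end{proof}

\begin{lem}\label{lem:enlarge}
Let $g\colon M\to N$ be transverse, and let $B\subset C$ be compact subsets of $M$. Assume that $M\setminus B$ is connected and that $B$ contains no leaf of $g^{-1}\cF$. Then there is a diffeomorphism $\theta$ of $M$, isotopic to the identity with compact support in $M\setminus B$, such that $C$ contains no leaf of $(g\theta)^{-1}\cF$.
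\end{lem}
\begin{proof}
Let $C'$ be a compact neighbourhood of $C$. Every leaf meets $M\setminus B$, and the leaves meeting an open set fill an open set. So some compact subset of $M\setminus B$ meets all leaves that meet $C'$. By Lemma \ref{lem:discs}, finitely many disjoint discs in $M\setminus B$ do the same, and we may assume that each of them lies in $\Int C'$ or misses $C$.

Let $D$ be one of the discs meeting $C$. The complement of $B$ and of the other discs is connected, so it contains a path from the centre of $D$ to a point outside $C$. Stopping the path just after it first leaves $C$, we keep it in $\Int C'$. Shrink $D$ towards its centre and carry it along the path. This moves $D$ off $C$ by an isotopy which is supported in $\Int C'\setminus B$ and fixes the other discs.

Treat the discs in turn, and let $\theta^{-1}$ be the resulting diffeomorphism. Then $\theta(C)$ lies in $C'$ and misses the original discs. Hence it contains no leaf of $g^{-1}\cF$.
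\end{proof}

For a domain $K$, let $\partial^\pitchfork K$ be the open subset of $\partial K$ where $\partial K$ is transverse to $g^{-1}\cF$.

\begin{defi}
A domain $K\subset M$ is \textbf{admissible} for $g$ if:
\begin{itemize}
\item $M\setminus K$ is connected,
\item $K$ contains no leaf of $g^{-1}\cF$,
\item every point of $\Int K$ has a neighbourhood whose inclusion slides, within $K$, to a map into $\partial^\pitchfork K$.
\end{itemize}
\end{defi}

\begin{lem}\label{lem:exit}
Let $K$ be a domain with connected complement, and assume that some neighbourhood of $K$ contains no leaf of $g^{-1}\cF$. Then $K$ becomes admissible after an arbitrarily small isotopy.
\end{lem}
\begin{proof}
Cover $\partial K$ by finitely many charts $\RR^{n-2}\times\RR^2\ni(x,v)$ in which the planes $\{x\}\times\RR^2$ lie in leaves. Write $K=\{\rho\le0\}$, with $0$ a regular value of $\rho$. In each chart, the closed set $Z:=\partial K\setminus\partial^\pitchfork K$ is contained in $\{\rho=\partial_{v_1}\rho=\partial_{v_2}\rho=0\}$.

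The condition that $k$ distinct points lie in one plane and satisfy these three equations has codimension $(k-1)(n-2)+3k$ in the space of multijets. For $k=n-1$ this exceeds $kn$. By the multijet transversality theorem \cite[Thm.~II.4.13]{GG}, a small perturbation of $\rho$ therefore makes $Z$ meet each plane in a finite set. The first two conditions of admissibility persist.

Let $L$ be a leaf of $g^{-1}\cF$. Each component of its intersection with a chart has the form $L_0\times\RR^2$. The projection $(L_0\times\RR^2)\setminus Z\to L_0$ is an open surjection with connected fibres. So the complement of $Z$ is connected and dense in each such component. It follows that $L\setminus Z$ is connected and dense in $L$.

Now let $p\in L\cap\Int K$, and let $L_p$ be its component in $L\cap\Int K$. If $L_p$ had no frontier point in $L\setminus Z$, it would equal $L\setminus Z$, and $L$ would lie in $K$. So $L_p$ has a frontier point $y\in\partial^\pitchfork K$. Choose a vector field in $g^{-1}\cF$ pointing out of $K$ at $y$. Flows supported in $\Int K$ carry $p$ to a point of $L_p$ as close to $y$ as we wish. From a neighbourhood of that point, follow the chosen vector field until it reaches $\partial K$. The time needed is a smooth function, so this is a slide.
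\end{proof}

\subsection{Realizing a compact set of links}\label{sec:bands}

\begin{prop}\label{prop:step}
Let $g\colon M\to N$ be transverse, and let $K$ be an admissible domain with $g_*\pi_1(M\setminus K)=\pi_1(N)$. Let $K_0\subset\Int K$ and $C\subset N$ be compact, and let $m\geq1$. Then there are a transverse map $g'\colon M\to N$ and a compact set $B\supset K$ such that:
\begin{enumerate}
\item[(i)] $g'=g$ near $K$, and $j^1g'$ is homotopic to $j^1g$ in $\cR$ relative to $K$,
\item[(ii)] every link $(p,e,p')$ with $p,p'\in K_0$, $e\in\RR^m$ and $|e|\le m$ is realized in $B$ for $g'$,
\item[(iii)] $g'(B)$ meets every leaf that meets $C$,
\item[(iv)] $M\setminus B$ is connected, and $B$ contains no leaf of $g'^{-1}\cF$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: exits.} The foliation induced on $W:=\partial^\pitchfork K$ has leaves of positive dimension. By admissibility, $K_0$ is covered by finitely many open sets which slide within $K$ into one compact subset of $W$. Apply Lemma \ref{lem:discs} to this subset. We get discs $D_j\subset W$, which we thicken to disjoint flow boxes $D_j\times(-\epsilon,\epsilon)\subset W$ of vector fields in the induced foliation. Continue the slides inside $W$, first into a flow box and then along its flow lines. Thus each point of $K_0$ has a neighbourhood which slides within $K$ into the interior of some $D_j$.

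\emph{Step 2: reduction to finitely many discs of links.} Let $\cT$ be the compact set of links in (ii). Choose $m'$ such that $X_{m+1},\dots,X_{m'}$ span $T\cF$ along $g(K)$. Regard $\cT$ as a subset of $\Int K\times\RR^{m'}\times\Int K$. Along $\cT$, the equation $g(p')=\Psi_e(g(p))$ has surjective derivative in the variables $(e,p')$. Its solutions near $\cT$ therefore form a manifold $Y$, on which the coordinate $p\colon Y\to M$ is a submersion. By Lemma \ref{lem:slide}, the maps $g\circ p$ and $g\circ p'$ are transverse and induce the same singular foliation on $Y$.

A path $(p_s,e_s,p'_s)$ in a leaf of $Y$ gives leafwise paths $p_s,p'_s$ in $K$, and a homotopy $(s,t)\mapsto\Psi_{te_s}(g(p_s))$ in a leaf of $\cF$. So, for any $B\supset K$ and any transverse map equal to $g$ near $K$, the links in $Y$ that are realized in $B$ form a union of leaves. By compactness, it suffices to realize the links in finitely many slices $S\subset Y$ centred at points of $\cT$. We may shrink each slice before extracting this finite collection.

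Each slice has $\dim S\le q$. If it is small, Step 1 slides the maps $p|_S$ and $p'|_S$ within $K$ to transverse maps $A_0,A_1\colon S\to M$, each with values in one of the $D_j$. At the centre $0\in S$ their derivatives are injective, because $\dim S$ is the codimension of the leaf. So we may take them to be embeddings.

Now fix the finite collection of slices. Slide all the corresponding embeddings to distinct heights in the flow boxes. Their images are then pairwise disjoint in $W$.

For each $S$, concatenate three homotopies: the image under $g$ of the reversed slide from $A_0$ to $p|_S$, the homotopy $\Psi_{te}(g\circ p)$, and the image under $g$ of the slide from $p'|_S$ to $A_1$. We obtain a smooth map
\[H\colon S\times[0,1]\to N,\qquad H_0=gA_0,\quad H_1=gA_1.\]
Every $H_t$ is transverse, and every path $H(z,\cdot)$ lies in a leaf.

\emph{Step 3: bands.} Since $M\setminus K$ is connected and $g_*\pi_1(M\setminus K)=\pi_1(N)$, there is an arc outside $K$ from $A_0(0)$ to $A_1(0)$ whose image under $g$ is homotopic in $N$ to $H(0,\cdot)$, relative to its ends. Since $n\ge3$, the arcs for the various $S$ can be chosen embedded and disjoint. Choose an outer collar of $\partial K$ whose lines, near the discs $A_i(S)$, are flow lines of a vector field in $g^{-1}\cF$. Let the arcs follow these lines near their ends.

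We thicken the arcs to disjoint embedded bands
\[\beta\colon S\times[0,1]\to M\setminus\Int K,\qquad \beta_0=A_0,\quad\beta_1=A_1,\]
which meet $K$ only at their ends and follow the collar lines there. To do so, note that the normal bundle of an arc has rank $n-1>\dim S$. Hence the frames $d_0A_0$ and $d_0A_1$ extend to a normal frame along the arc. This gives a thin band with ends $z\mapsto A_i(\delta z)$, for small $\delta$. Expand the ends to $A_i$ by an isotopy of $\partial K$ supported near the discs, and extend that isotopy over the collar.

For $t$ near $0$ or $1$, the maps $\beta_t$ form slides of $A_0$ and $A_1$. Insert at each end of $H$ a short excursion along $g\beta$ and back. This gives $h\colon S\times[0,1]\to N$ which equals $g\beta$ near $t=0,1$. Every $h_t$ is transverse, and $h(z,\cdot)$ is homotopic to $H(z,\cdot)$ in its leaf, relative to its ends.

Choose also finitely many slices $S'\subset N$ whose interiors meet all leaves that meet $C$. Embed copies of them in $M\setminus K$, disjoint from each other and from the bands. Let $B$ be the union of $K$, the bands and these copies.

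\emph{Step 4: the new map.} Let $g^\flat$ be a smooth map from a neighbourhood of $B$ to $N$ which equals $g$ near $K$, equals $h\beta^{-1}$ on each band, and is the identification with $S'$ on each copy. It is transverse near $B$, since its restrictions to the bands and to the copies already are.

The set $B$ deformation retracts, relative to $K$, onto the union $B_0$ of $K$, the core arcs of the bands, and the centres of the copies. The maps $g$ and $g^\flat$ are homotopic on $B_0$ relative to $K$, by the choice of the arcs and because $N$ is connected. By Lemma \ref{lem:genpos}, this homotopy lifts to a homotopy in $\cR$ from $j^1g$ to $j^1g^\flat$ over $B_0$, relative to $K$. As $\cR\to M$ is a fibre bundle, the two sections are homotopic over $B$ relative to $K$.

Extend the homotopy to $M$. Since $\cR$ is open, the resulting section can be adjusted, relative to $B$, to equal $j^1g^\flat$ near $B$. The complement of $B$ is connected: the bands and copies have positive codimension, and a path crossing a band of codimension one can be rerouted around its free edge $\partial S\times[0,1]$. Theorem \ref{thm:gromov} now gives a transverse map $g'$, equal to $g^\flat$ near $B$, which satisfies (i) and (iii).

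A link $z\in S$ is realized by following the slide from $p(z)$ to $A_0(z)$, then $\beta(z,\cdot)$, then the reversed slide to $p'(z)$. By Step 2, this proves (ii).

Finally, suppose that a leaf $L'$ of $g'^{-1}\cF$ lies in $B$. The bands and copies are transverse to $g'^{-1}\cF$ and have positive codimension, so they are nowhere dense in $L'$. The open subset $L'\setminus K$ of $L'$ is therefore empty. As $g'=g$ near $K$, it follows that $L'$ is a leaf of $g^{-1}\cF$ inside $K$, contrary to admissibility. This proves (iv).
\end{proof}

\subsection{The main result}\label{sec:main}

\begin{thm}\label{thm:main}
Let $M$ be open with $\dim M\ge q+2$. Every formal transverse map whose underlying map $f\colon M\to N$ is $\pi_1$-surjective at infinity is homotopic to the $1$-jet of a leafwise 1-connected map $g$. For any such $g$ we have $(M,g^{-1}\cF)\ME(N,\cF)$.
\end{thm}
\begin{proof}
By hypothesis $M$ has one end, so every compact set lies in the interior of a domain with connected complement. For every such domain $K$, any map homotopic to $f$ sends $\pi_1(M\setminus K)$ onto $\pi_1(N)$.

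Fix compact exhaustions $(M_i)$ of $M$ and $(C_i)$ of $N$. Theorem \ref{thm:gromov} gives a transverse map $g_0$ in the given formal class. Put $B_0=\emptyset$. Suppose that $g_{i-1}$ and $B_{i-1}$ have been constructed and satisfy (iv) of Proposition \ref{prop:step}.

Choose a domain with connected complement containing $B_{i-1}\cup M_i$ in its interior. Apply Lemma \ref{lem:enlarge} to $B_{i-1}$ and a compact neighbourhood of this domain, obtaining $\theta$. By Lemma \ref{lem:exit}, a small perturbation $K_i$ of the domain is admissible for $g_{i-1}\theta$. Apply Proposition \ref{prop:step} to $g_{i-1}\theta$ and $K_i$, with the compact sets $M_i$ and $C_i$ and with $m=i$. This gives $g_i$ and $B_i\supset K_i$.

We have $g_i=g_{i-1}$ near $B_{i-1}$, and the two $1$-jets are homotopic in $\cR$ relative to $B_{i-1}$. Since the interiors of the $B_i$ exhaust $M$, the maps $g_i$ stabilize locally to a transverse map $g$, and the homotopies can be concatenated. By (iii), $g$ meets every leaf. By (ii), every link for $g$ is realized in some $B_i$. So $g$ is leafwise 1-connected. The last statement is Proposition \ref{prop:crit}.
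\end{proof}

\section{Manifolds carrying a given Morita class}

Theorem \ref{thm:main} involves $\pi_1(N)$, which is not a Morita invariant. We replace it by one (\S\ref{sec:pi1}), deduce the realization results (\S\ref{sec:real}, \S\ref{sec:ex}), and test the hypotheses (\S\ref{sec:sharp}). As before, $N$ is connected and $q\geq1$ is the largest codimension of a leaf.

\subsection{The transverse fundamental group}\label{sec:pi1}

\begin{defi}
A \textbf{trivial cylinder} is a transverse map $h\colon S\times S^1\to N$ such that $h^{-1}\cF$ is pulled back from a singular foliation on $S$. The loops $h(z,\cdot)$ are called \textbf{inessential}. The \textbf{transverse fundamental group} $\ptr(\cF)$ is the quotient of $\pi_1(N)$ by the normal subgroup that they generate.
\end{defi}

For a regular foliation, the inessential loops are the leafwise loops with trivial holonomy. The definition is modelled on the fundamental group of the holonomy pseudogroup, see \cite{Hae84,Sa}.

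\begin{prop}\label{prop:inv}
Hausdorff Morita equivalent singular foliations have isomorphic transverse fundamental groups.
\end{prop}
\begin{proof}
Let $\pi\colon P\to N$ be a surjective submersion with connected fibres. We show that it induces an isomorphism $\ptr(\pi^{-1}\cF)\to\ptr(\cF)$. A map $\tilde h$ is a trivial cylinder in $P$ if and only if $\pi\tilde h$ is one in $N$. So inessential loops project to inessential loops.

Conversely, let $h$ be a trivial cylinder in $N$. It remains one after a smooth reparametrization of $S^1$ with pauses, and after such a change the loop $h(z_0,\cdot)$ lifts to $P$ by Lemma \ref{lem:pi1}. As $\pi$ is a submersion, any smooth lift of this loop extends to a lift of $h$ near $\{z_0\}\times S^1$. Hence every such lift is inessential. Taking $S=N$ and $h(z,\vartheta)=z$, we see in particular that smooth loops in the fibres of $\pi$ are inessential. Lemma \ref{lem:pi1} finishes the proof.
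\end{proof}

\begin{prop}\label{prop:kill}
There are a connected foliated manifold $(N',\cF')\ME(N,\cF)$ and a transverse map $N\to N'$ which induces an isomorphism $\ptr(\cF)\cong\pi_1(N')$.
\end{prop}
\begin{proof}
Replacing $N$ by the total space of $\det TN$, with the pullback foliation, we may assume that $N$ is orientable. Choose inessential loops $\gamma_1,\gamma_2,\dots$ normally generating the kernel of $\pi_1(N)\to\ptr(\cF)$. We attach a leafwise $2$-handle along each of them.

Write $\gamma_k=h(z_0,\cdot)$ for a trivial cylinder $h$. We may take $S$ to be a slice at $z_0$. Then $h$ trivializes the normal bundle of the leaf along $\gamma_k$. So $T\cF$ is orientable along $\gamma_k$, hence trivial. Choose families $V^a_\vartheta$ in $\cF$, parametrized by $\vartheta\in S^1$, whose values at $\gamma_k(\vartheta)$ form a basis of $T\cF$. Put
\[\iota_k(z,w,r,\vartheta):=\Big(\exp\big(\textstyle\sum_a w_aV^a_\vartheta\big)(h(z,\vartheta)),\ re^{i\vartheta}\Big).\]
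Let $O_k$ be the product of a small open ball around $(z_0,0)$ and the interval $k<r<k+1$. The maps $\iota_k\colon O_k\times S^1\to N\times\CC$ are open embeddings with disjoint images. By Lemma \ref{lem:slide}, $\iota_k^{-1}\pr_N^{-1}\cF$ is pulled back from a singular foliation on $O_k$.

Let $N'$ be obtained from $N_1:=N\times\CC\times(1,\infty)$ and the handles $O_k\times\{\zeta\in\CC:|\zeta|<2\}$ by identifying
\[(o,\rho e^{i\vartheta})\sim(\iota_k(o,\vartheta),\rho),\qquad 1<\rho<2.\]
Each identification has closed graph, and different handles stay disjoint, so $N'$ is Hausdorff. The foliations pulled back from $N$ and from the $O_k$ agree on the overlaps and define $\cF'$. By van Kampen's theorem, $y\mapsto(y,0,3)$ induces an isomorphism $\ptr(\cF)\cong\pi_1(N')$.

Every leaf of $\cF'$ meets $N_1$. Consider a leafwise path in a handle with ends in $N_1$. Its $\zeta$-component can be deformed into the annulus $1<|\zeta|<2$ relative to its ends, and this deformation stays in the leaf. So the inclusion $N_1\to N'$ is leafwise 1-connected. Proposition \ref{prop:crit} gives $N'\ME N_1\ME N$.
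\end{proof}

\subsection{Realization theorems}\label{sec:real}

We say that $M$ \textbf{carries the class of $\cF$} if $(M,\cG)\ME(N,\cF)$ for some singular foliation $\cG$ on $M$. If $\cF$ is regular or projective, then so is $\cG$ \cite[\S2.2]{GZ}.

\begin{thm}\label{thm:real}
Let $M$ be an open manifold with $\dim M\ge q+2$ whose identity map is $\pi_1$-surjective at infinity.
\begin{enumerate}
\item[(i)] $M$ carries the class of $\cF$ if and only if, for some $(N_1,\cF_1)\ME(N,\cF)$, there is a formal transverse map from $M$ to $N_1$ inducing a surjection $\pi_1(M)\to\ptr(\cF_1)$.
\item[(ii)] If $M$ is homotopy equivalent to a complex of dimension at most two, then $M$ carries the class of $\cF$ if and only if $\ptr(\cF)$ is a quotient of $\pi_1(M)$.
\end{enumerate}
\end{thm}
\begin{proof}
The conditions are necessary: in (i) take the identity of $M$, and in (ii) use Proposition \ref{prop:inv}.

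For sufficiency in (i), compose the formal transverse map with the map $N_1\to N_1'$ of Proposition \ref{prop:kill}. The result is a formal transverse map which is $\pi_1$-surjective at infinity. Since $q$ is a Morita invariant, Theorem \ref{thm:main} applies.

In (ii), a surjection $\pi_1(M)\to\ptr(\cF)\cong\pi_1(N')$ is induced by a map $f\colon M\to N'$. Let $j\colon Q\to M$ be a homotopy equivalence from a $2$-complex. By Lemma \ref{lem:genpos}, $(j,fj)$ lifts to $\cR\subset J^1(M,N')$. Hence $\cR\to M$ has a section whose underlying map is homotopic to $f$. Apply Theorem \ref{thm:main} again.
\end{proof}

The hypothesis at infinity holds for $M_0\times\RR$ whenever $M_0$ is open. Moreover $\RR^2\setminus\ZZ$ is homotopy equivalent to a graph, and every countable group is a quotient of its fundamental group. This gives:

\begin{cor}\label{cor:euclid}
Let $n\ge q+2$. Then $\RR^n$ carries the class of $\cF$ if and only if $\ptr(\cF)$ is trivial. The manifold $(\RR^2\setminus\ZZ)\times\RR^{n-2}$ always carries it.
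\end{cor}

\begin{cor}\label{cor:span}
Assume that $\ptr(\cF)$ is trivial and that $\cF$ has a leaf of codimension $c$. Then every open manifold $M$ with one end, of dimension at least $q+2$ and with $c$ pointwise independent vector fields, carries the class of $\cF$.
\end{cor}
\begin{proof}
Map $M$ to a point on a leaf of codimension $c$ in the simply connected manifold $N'$. Cover this constant map by an epimorphism from $TM$ onto a complement to the tangent space of the leaf. Then apply Theorem \ref{thm:main}.
\end{proof}

One can pass to the sphere at the cost of a single additional leaf.

\begin{cor}
Let $N$ be closed, let $\ptr(\cF)$ be trivial, and let $n\ge q+2$. Then $S^n$ has a singular foliation with a point leaf whose complement is Hausdorff Morita equivalent to $(N,\cF)$.
\end{cor}
\begin{proof}
Take $\cG$ on $\RR^n=S^n\setminus\{o\}$ in the class of $\cF$. Its slices are isomorphic to slices of $\cF$ \cite[Prop.~2.5]{GZ}, so the number of local generators it needs is bounded. A cover by $n+1$ families of disjoint open sets then yields finitely many vector fields $Y_i$ on $\RR^n$ which generate $\cG$ over $C^\infty_c(\RR^n)$. Write $[Y_i,Y_j]=\sum c_{ij}^kY_k$.

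Let $(\chi_s)$ be a locally finite partition of unity on $\RR^n$ with compact supports, and put $\chi=\sum\epsilon_s\chi_s$. If the numbers $\epsilon_s>0$ decrease fast enough, then $\chi Y_i$, $Y_i(\chi)$ and $\chi c_{ij}^k$ extend smoothly by zero to $o$. Since
\[[\chi Y_i,\chi Y_j]=Y_i(\chi)\,\chi Y_j-Y_j(\chi)\,\chi Y_i+\textstyle\sum_k(\chi c_{ij}^k)\,\chi Y_k,\]
the fields $\chi Y_i$ generate the required singular foliation.
\end{proof}

\subsection{Examples and related objects}\label{sec:ex}

\begin{ex}
By Corollary \ref{cor:span}, every open manifold of dimension at least three with one end has a codimension one foliation which is Hausdorff Morita equivalent to the Reeb foliation of $S^3$.
\end{ex}

\begin{ex}
Let a compact, simply connected, simple Lie group $G$ act on itself by conjugation. The class of the orbit foliation occurs on $\RR^{\dim G+2}$. This gives a singular foliation of Euclidean space whose leaf space is a compact simplex.
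\end{ex}

\begin{cor}\label{cor:subm}
Let $M$ be an open manifold whose identity map is $\pi_1$-surjective at infinity, and let $N$ be connected with $1\le\dim N\le\dim M-2$. A map $M\to N$ is homotopic to a surjective submersion with connected fibres if and only if it is surjective on $\pi_1$ and is covered by a fibrewise surjective bundle map $TM\to TN$.
\end{cor}
\begin{proof}
Necessity follows from Lemma \ref{lem:pi1}. For sufficiency, apply Theorem \ref{thm:main} to the zero foliation.
\end{proof}

\begin{cor}
Let $G\rightrightarrows N$ be a source connected Lie groupoid, with $N$ connected, and let $q\ge1$ be the largest codimension of an orbit. Then $G$ is Morita equivalent to a source connected Lie groupoid over $(\RR^2\setminus\ZZ)\times\RR^q$. If $N$ is simply connected, the base can be taken to be $\RR^{q+2}$.
\end{cor}
\begin{proof}
Let $M$ be the proposed base. As in the proof of Theorem \ref{thm:real}(ii), there is a map $g\colon M\to N$ which is leafwise 1-connected for the orbit foliation. It is transverse to the orbits and meets all of them, so the pullback of $G$ is a Lie groupoid Morita equivalent to $G$. Its source fibre over $p$ is the pullback to $g^{-1}(L)$ of the principal $G_x$-bundle $\mathbf s^{-1}(x)\to L$, where $x=g(p)$. This is connected because both maps in $\pi_1(g^{-1}(L))\to\pi_1(L)\to\pi_0(G_x)$ are surjective.
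\end{proof}

\subsection{A second look at the hypotheses}\label{sec:sharp}

Two regular foliations show that the dimension bound in Theorem \ref{thm:main} cannot be lowered, and that the words ``at infinity'' cannot be omitted.

\begin{ex}(\textbf{The bound $q+2$ is sharp})
Take the product of the Reeb foliation of $S^3$ with the zero foliation of $\RR^{q-1}$. It has codimension $q$, lives on a simply connected manifold, and receives a formal transverse map from $\RR^{q+1}$. Some of its leaves have holonomy group $\ZZ^2$. An equivalent foliation on a $(q+1)$-manifold would have one-dimensional leaves, hence cyclic holonomy groups. Since holonomy groups are Morita invariants \cite[Thm.~3.44]{GZ}, no $(q+1)$-manifold carries this class.
\end{ex}

\begin{ex}(\textbf{Surjectivity on $\pi_1$ is not enough})
Let $N=S^1\times\RR$ with the zero foliation, and let $M$ be $S^1\times S^3$ minus a point. Then $M$ is parallelizable and has one end, and there is a formal submersion from $M$ to $N$ which is an isomorphism on $\pi_1$.

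Suppose that $M$ carries the class of $N$, by means of $a\colon P\to M$ and $b\colon P\to N$. Then $b$ is constant on the fibres of $a$, and descends to a surjective submersion $g\colon M\to N$ with connected fibres. For large $t$, the set $g^{-1}(S^1\times\{t\})$ lies in a punctured ball around the deleted point. By Lemma \ref{lem:pi1}, the circle $S^1\times\{t\}$ lifts to a loop in this simply connected set. So it is null-homotopic in $N$, which is false.
\end{ex}

\appendix
\section{Appendix}

\subsection{Two topological lemmas}

We prove here two elementary facts used in the text.

\begin{lem}\label{lem:genpos}
Assume that the leaves of $\cF$ have codimension at most $q\le\dim M-2$. Let $Q$ be a simplicial complex of dimension at most two, with a map $Q\to M\times N$. Then any lift to $\cR$ over a subcomplex extends to a lift over $Q$.
\end{lem}
\begin{proof}
We may take $q$ to be the largest codimension of a leaf. Near each point of $N$ there are $\dim N-q$ pointwise independent vector fields in $\cF$. Over such a neighbourhood, the linear maps transverse to their span form a fibre bundle $\cR_0\subset\cR$. Its fibre is the complement, in a vector space, of an algebraic set of codimension $\dim M-q+1\ge3$. So the fibre is connected and simply connected.

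Extend the lift one cell at a time, subdividing so that each cell maps into one of these neighbourhoods. As $\cR$ is open, a small homotopy in $\cR$, carried out over a collar, moves the lift on the boundary of the cell into $\cR_0$. There it extends over the cell.
\end{proof}

\begin{lem}\label{lem:pi1}
Let $\pi\colon P\to N$ be a surjective submersion with connected fibres, with $N$ connected. Every smooth loop in $N$ lifts to a smooth loop in $P$ after a reparametrization with pauses. The map $\pi_1(P)\to\pi_1(N)$ is surjective, and its kernel is normally generated by the loops in the fibres.
\end{lem}
\begin{proof}
Lift the loop piecewise by local sections, and join the pieces inside the fibres during the pauses. This proves the first statement and surjectivity.

Let $R\subset\ker\pi_*$ be the normal subgroup generated by the loops in the fibres. The covering of $P$ associated with $R$ is trivial over each fibre. Consider the set of all its sheets over all fibres. Local sections of $\pi$ give this set the structure of a covering of $N$. The structures given by two sections agree, because a path in one fibre extends to a family of paths in the nearby fibres. Our covering of $P$ is the pullback of this covering of $N$, so $\ker\pi_*\subset R$.
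\end{proof}

\end{document}
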